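# The Exact Regret of Bandits on the Ball and the Price of Commitment

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal regret of linear and generalised linear bandits on the $d$-dimensional unit ball, including its leading constant, as $d$ grows. For every smooth link with positive derivative and every horizon $T$ of order $d^2$, it is given by an explicit one-dimensional formula, and a single strategy attains it for every parameter. In the linear Gaussian model the formula holds uniformly over horizons and parameters, and the minimax regret is $(1.0935\ldots+o(1))\,d\sqrt T$. We also find the exact regret of explore-then-commit strategies. Their minimax constant in the linear model is $\sqrt2$, and for other links they can lose an arbitrarily large factor. The lower bounds follow from showing that, in high dimension, exploitation yields no useful information.

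## 1 Introduction

An online service often has to tune many features of a page at once, while observing a single noisy outcome per visitor. It can run a balanced experiment and then freeze the design, or it can keep adjusting the design throughout. For two Gaussian arms, Garivier, Kaufmann and Lattimore (2016) showed that the first approach, called *explore-then-commit* (ETC), doubles the regret. They read this as evidence that commitment is costly in richer models too. Measuring that cost requires the optimal regret with its constant. With finitely many arms, Lai and Robbins (1985) provide it as $T\to\infty$. In the standard model with a continuum of actions, it has been known only up to constant or logarithmic factors, and at that resolution ETC looks optimal.

In this model the learner picks, in each round $t=1,\dots,T$, an action $A_t$ in the unit ball of $\mathbb R^d$. It receives a reward $Y_t$ with mean $f(\langle A_t,\theta\rangle)$, where the increasing link $f$ is known and $\theta\in\mathbb R^d$ is not. The regret of a strategy $\pi$ is
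$$R^\pi_\theta(T)=Tf(\|\theta\|)-\mathbb E_\theta\sum_{t=1}^T f(\langle A_t,\theta\rangle).$$
We compute the optimal regret to first order in $d$. The answer describes the whole passage from the initial linear growth of the regret to the $\sqrt T$ regime.

For the linear link, the rate $d\sqrt T$ goes back to Dani, Hayes and Kakade (2008) and, on the ball, to Rusmevichientong and Tsitsiklis (2010). Deshpande and Montanari (2012) treat short horizons up to constants. Zhang, Hadiji and Combes (2025) obtain the optimal regret up to universal constants for every $\|\theta\|$, with a strategy that estimates the norm, explores and then commits. We show that the minimax constant is $1.0935\ldots$ for general strategies and $\sqrt2$ for ETC. On long horizons the constants are $1$ and $\sqrt2$.

Nonlinear links were studied by Filippi, Cappé, Garivier and Szepesvári (2010). Abeille, Faury and Calauzènes (2021) give instance-dependent rates for the logistic link. Rajaraman, Han, Jiao and Ramchandran (2024) bound the learning trajectory between two different differential equations. For fixed links with positive derivative, we obtain upper and lower bounds that coincide. The closest exact result we know is by Singhvi, Zou and Bhattacharjee (2026). It concerns Bayesian linear bandits with a few fresh Gaussian actions per round and $T\asymp d$. In that model all policies learn at the same speed and the greedy policy is optimal. On the ball the speed of learning must be chosen and paid for.

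Several ingredients are borrowed. Perturbing the greedy action in orthogonal directions is the idea of Deshpande and Montanari (2012), who also bound rewards through the trace of the posterior covariance. A preliminary estimate of the norm is used by Zhang et al. (2025). Our treatment of non-Gaussian posteriors is a conditional form of the van Trees inequality (see Gill and Levit, 1995), an approach used for linear bandits by Güçlü and Bose (2024).

The new step concerns the rounds spent exploiting. They are as informative as any others, and an adaptive learner might hope to profit from them. We show that their information is confined to a subspace of dimension $o(d)$, which we choose *after* seeing the whole trajectory. The problem then reduces to deterministic control of a single number.

## 2 Notation and Summary of Results

Given $\langle A_t,\theta\rangle=x$, the reward $Y$ has density $\exp\big(\eta(x)Y-\psi(\eta(x))\big)$ in a non-degenerate exponential family. The function $\eta$ maps $\mathbb R$ to the interior of the natural parameter space, is $C^2$, and satisfies $\eta'>0$. The mean, variance and Fisher information are
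$$f=\psi'\circ\eta,\qquad \sigma^2=\psi''\circ\eta,\qquad \mathcal I=(f')^2/\sigma^2 .$$
This covers logistic, probit and Poisson bandits, as well as Gaussian noise with any $C^2$ link having $f'>0$. The *linear model* has $f(x)=x$ and standard Gaussian noise, so that $\mathcal I=1$.

The horizon is known, and ALL denotes the class of all strategies. A strategy in the class ETC fixes directions $V_1,V_2,\dots$ in advance, possibly at random. It plays $V_1,-V_1,V_2,-V_2,\dots$ until an even stopping time $\tau\le T$. It then plays a single action $\hat a$, chosen from the data. Some restriction on the exploration phase is needed, since otherwise every strategy would be ETC with $\tau=T$.

For $0\le z\le y$, define the *prices of information*
$$c_{\rm ALL}(y,z)=\inf_{|\alpha|<1}\frac{f(y)-f(\alpha z)}{(1-\alpha^2)\,\mathcal I(\alpha z)},\qquad c_{\rm ETC}(y,z)=\frac{f(y)-f(0)}{\mathcal I(0)} .$$
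For $r>0$, let $w(z)=1/(r^2-z^2)$. For $\Pi\in\{\rm ALL,ETC\}$, let
$$\Gamma_\Pi(y)=\int_0^y c_\Pi(y,z)\,dw(z),\qquad \Phi_\Pi(r,S)=\inf_{0\le y<r}\Big\{S\big(f(r)-f(y)\big)+\Gamma_\Pi(y)\Big\}.\tag{1}$$

Here is an informal reading of (1). Let $\|\theta\|=r$, and suppose the learner holds a unit vector $v$ with $\langle v,\theta\rangle=z$. Playing $\alpha v$ plus an orthogonal perturbation of length $\sqrt{1-\alpha^2}$ earns about $f(\alpha z)$. It also increases $w(z)$ by about $(1-\alpha^2)\mathcal I(\alpha z)/d^2$. The learner chooses a final level $y$ and buys each increment of $w$ at the lowest price.

We call $\Phi$ the **regret curve** of $\Pi$ if the following two statements hold whenever $d\to\infty$ and $T/d^2\to S\in(0,\infty)$.

- **(U)** There are strategies $\pi_d\in\Pi$ such that, for every $r>0$ and every sequence $\theta_d$ with $\|\theta_d\|\to r$,
$$\limsup d^{-2}R^{\pi_d}_{\theta_d}(T)\le\Phi(r,S).$$
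- **(L)** For all strategies $\pi_d\in\Pi$ and all $r,\delta>0$,
$$\liminf d^{-2}\sup_{|\|\theta\|-r|\le\delta}R^{\pi_d}_\theta(T)\ge\Phi(r,S).$$

The strategies in (U) do not know $r$, while those in (L) may depend on it. Our main result is that $\Phi_\Pi$ is the regret curve of $\Pi$.

In the linear model, put $F_\Pi(s)=\Phi_\Pi(1,s)$. Rescaling (1) gives
$$R^*_\Pi(r,T):=d^2\,\Phi_\Pi(r,T/d^2)=\frac{d^2}{r}F_\Pi\Big(\frac{Tr^2}{d^2}\Big),\qquad R^*_\Pi(0,T):=0.$$
We write $Q_r=\mathcal N(0,r^2I_d/d)$. The table gives the optimal constant in front of $d\sqrt T$ as $d\to\infty$.

| | ALL | ETC |
|---|---|---|
| Linear, worst case over $\lVert\theta\rVert\le1$, $T\gg d^2$ | $1.0935\ldots$ | $\sqrt2$ |
| Linear, fixed norm $r$, $T\gg d^2$ | $1$ | $\sqrt2$ |
| Any link, norm $r$, $d\to\infty$ and then $T/d^2\to\infty$ | $\sqrt{2f'(r)c_{\rm ALL}(r,r)/r}$ | $\sqrt{2f'(r)c_{\rm ETC}(r,r)/r}$ |

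Section 3 treats ETC strategies and Section 4 treats general ones. Section 5 evaluates the formulas, and Section 6 discusses estimation and what remains open. Proofs are in the appendices, beginning with a common argument for all lower bounds.

## 3 Explore-Then-Commit Strategies

**General links.** An ETC strategy pays the same price for every increment of $w$.

**Theorem 1.** *The regret curve of* ETC *is*
$$\Phi_{\rm ETC}(r,S)=\inf_{0\le y<r}\left\{S\big(f(r)-f(y)\big)+\frac{f(y)-f(0)}{\mathcal I(0)}\cdot\frac{y^2}{r^2(r^2-y^2)}\right\}.$$

**The linear model.** Here
$$F_{\rm ETC}(s)=\min_{0\le y<1}\Big\{s(1-y)+\frac{y^3}{1-y^2}\Big\},$$
and a stronger, non-asymptotic statement holds. A *flat block* plays $\pm e_1,\dots,\pm e_d$, where $(e_j)$ is the canonical basis. The half-differences of its rewards form a vector $G\sim\mathcal N(\theta,I_d/2)$.

> **Algorithm 1.** Let $\varepsilon=d^{-1/4}$, $X=v=0$ and $n=0$.
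>
> 1. For $j=0,1,\dots$, play $2^j$ new flat blocks and let $\bar G$ be their average output. Set
> $$n_j=2^{j+1},\quad K_j=n_j\|\bar G\|^2-d,\quad x_j=\log(T/n_j),\quad \Delta_j=2\sqrt{dx_j}+4x_j/\varepsilon.$$
> As soon as $K_j\ge\Delta_j/\varepsilon$, set $\hat r^2=\frac{1-\varepsilon}{1+\varepsilon}K_j/n_j$ and go to Step 2.
> 2. Let $y$ attain $\Phi_{\rm ETC}(\hat r,T/d^2)$. While $z:=\hat r\sqrt{n\hat r^2/(n\hat r^2+d+1)}$ is less than $y$, play a flat block and update $X\leftarrow X+2G$, $n\leftarrow n+2$, $v\leftarrow X/\|X\|$.
> 3. Play $v$ until time $T$.
>
> If too few rounds remain for a block, go directly to Step 3.

**Theorem 2.** *In the linear model there is a universal $C$ such that the following holds for all $d\ge16$ and $T\ge1$. For every $\theta$, Algorithm 1 satisfies*
$$R_\theta(T)\le(1+Cd^{-1/13})\,R^*_{\rm ETC}(\|\theta\|,T)+Cd\|\theta\|.$$
*For every $\pi\in{\rm ETC}$ and every $r>0$,*
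$$\int R^\pi_\theta(T)\,Q_r(d\theta)\ge(1-Cd^{-1/5})\,R^*_{\rm ETC}(r,T).$$

## 4 Fully Sequential Strategies

**General links.** The following is our main theorem.

**Theorem 3.** *The regret curve of* ALL *is*
$$\Phi_{\rm ALL}(r,S)=\inf_{0\le y<r}\left\{S\big(f(r)-f(y)\big)+\int_0^y\inf_{|\alpha|<1}\frac{f(y)-f(\alpha z)}{(1-\alpha^2)\,\mathcal I(\alpha z)}\;\frac{2z\,dz}{(r^2-z^2)^2}\right\}.$$

The optimal strategy estimates $r$ in $o(d^2)$ rounds. It then plays perturbations of $\alpha v$, with $\alpha$ nearly attaining the inner infimum, until it reaches the level $y$. Appendix B gives the details. On long horizons the formula simplifies.

**Proposition 1.** *For both classes, $\Phi_\Pi(r,S)/\sqrt S\to\sqrt{2f'(r)\,c_\Pi(r,r)/r}$ as $S\to\infty$.*

The long-run price of commitment is thus $\sqrt{c_{\rm ETC}(r,r)/c_{\rm ALL}(r,r)}$, which equals $\sqrt2$ in the linear model. It has no universal bound. Indeed, letting $\alpha\to1$ shows that $c_{\rm ALL}(r,r)\le rf'(r)/(2\mathcal I(r))$. For $f(x)=e^x$ with standard Gaussian noise, the price is therefore at least $\sqrt{2e^r(e^r-1)/r}$.

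Small perturbations of the greedy action are not always the cheapest way to explore. For the logistic link, $\alpha\to1$ gives the price $r/2$, whereas $\alpha=0$ gives a price below $2$.

**The linear model.** The infimum defining $c_{\rm ALL}$ is now explicit:
$$c_{\rm ALL}(y,z)=\frac{y+\sqrt{y^2-z^2}}2,\qquad\text{attained for $z<y$ at}\quad\alpha=\frac z{y+\sqrt{y^2-z^2}}.\tag{2}$$
Hence $F_{\rm ALL}(s)=\min_{0\le y<1}\{s(1-y)+\Gamma(y)\}$, where
$$\Gamma(y)=\frac12\left(\frac{y^3}{1-y^2}+\frac{\arcsin y}{\sqrt{1-y^2}}-y\right).\tag{3}$$

For a unit vector $v$ and $\alpha\in(0,1)$, put $u=1-\alpha^2$. A *tilted block* completes $v$ to an orthonormal basis $v,e'_2,\dots,e'_d$. It plays $\alpha v\pm\sqrt u\,e'_j$ for $j=2,\dots,d$, and plays $v$ twice. Each pair estimates $\langle e'_j,\theta\rangle$ with variance $1/(2u)$. The last two rewards estimate $\langle v,\theta\rangle$ with variance $1/2$, which we raise to $1/(2u)$ by adding independent Gaussian noise. The output is $G\sim\mathcal N(\theta,I_d/(2u))$, independently of the past.

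> **Algorithm 2.** Run Algorithm 1 with Step 2 replaced by the following.
>
> 2. Let $y$ attain $\Phi_{\rm ALL}(\hat r,T/d^2)$, and define $z$ as before. While $z<y$, take $\alpha$ from (2) and $u=1-\alpha^2$. Play a tilted block, or a flat block if $\alpha=0$. Update $X\leftarrow X+2uG$, $n\leftarrow n+2u$, $v\leftarrow X/\|X\|$.

**Theorem 4.** *In the linear model there is a universal $C$ such that the following holds for all $d\ge16$ and $T\ge1$. For every $\theta$, Algorithm 2 satisfies*
$$R_\theta(T)\le(1+Cd^{-1/13})\,R^*_{\rm ALL}(\|\theta\|,T)+Cd\|\theta\|.$$
*For every strategy $\pi$ and every $r>0$,*
$$\int R^\pi_\theta(T)\,Q_r(d\theta)\ge(1-Cd^{-1/5})\,R^*_{\rm ALL}(r,T).$$

The relative errors depend on neither $T$ nor $\theta$. We may therefore maximise over the norm.

**Theorem 5.** *In the linear model, as $d\to\infty$ and $T/d^2\to\infty$,*
$$\inf_{\pi\in\Pi}\ \sup_{\|\theta\|\le1}R^\pi_\theta(T)=(\kappa_\Pi+o(1))\,d\sqrt T,$$
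*where $\kappa_{\rm ETC}=\sqrt2$ and*
$$\kappa_{\rm ALL}=\max_{0<y<1}\sqrt{2(1-y)\left(\frac{y^3}{1-y^2}+\frac{\arcsin y}{\sqrt{1-y^2}}-y\right)}=1.0935\ldots$$

## 5 Numerical Illustration

The table shows $R^*_\Pi(r,T)/(d\sqrt T)=F_\Pi(s)/\sqrt s$ in the linear model, where $s=Tr^2/d^2$. The entries are evaluations of the formulas, not simulations.

| $s$ | $1$ | $10$ | $10^2$ | $10^3$ | $10^4$ | $\infty$ |
|---|---|---|---|---|---|---|
| ALL | 0.64 | 0.97 | 1.09 | 1.09 | 1.06 | $1$ |
| ETC | 0.66 | 1.08 | 1.30 | 1.38 | 1.40 | $\sqrt2$ |

Commitment costs little on short horizons. For general strategies the hardest problems have $s\approx280$, that is, $\|\theta\|\approx16.7\,d/\sqrt T$.

## 6 Conclusion: Beyond Regret and Beyond the Ball

The same arguments give the optimal speed of adaptive estimation. Let $g(z)=\max_{|\alpha|\le1}(1-\alpha^2)\mathcal I(\alpha z)$, and define $y(S)$ by $\int_0^{y(S)}dw/g=S$.

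**Proposition 2.** *After $T\sim Sd^2$ adaptively chosen observations, the largest attainable value of $\mathbb E\langle\hat\theta,\theta\rangle$ over estimators with $\|\hat\theta\|\le1$ tends to $y(S)$. This holds in the sense of* (U) *and* (L)*, applied to the loss $r-\mathbb E\langle\hat\theta,\theta\rangle$ in place of $d^{-2}R$.*

Thus the optimal trajectory solves $(y^2)'=(r^2-y^2)^2g(y)$. This has the form of the upper bound of Rajaraman et al. (2024), which they conjecture to be essentially tight. Their conjecture also covers links whose derivative vanishes, and our results do not.

Centred ellipsoids of actions reduce to the ball by a linear change of variables. We have not determined the constants for fixed $d$ or for other action sets. For nonlinear links, we have not treated joint limits with $T/d^2\to\infty$.

## Notation for the Proofs

The constant $C$ may change from line to line. It is universal in the linear model. Otherwise it may depend on the model, on $S$ and $r$, and on a bound for $\|\theta\|$. We drop the index $\Pi$ when an argument applies to both classes.

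The definition of the price gives, for $z\le y$ and $u\in[0,1]$,
$$|x|\le z\sqrt{1-u}\quad\Longrightarrow\quad f(y)-f(x)\ge c_{\rm ALL}(y,z)\,u\,\mathcal I(x).\tag{4}$$
The same holds with $c_{\rm ETC}$ if in addition $x=0$ or $u=0$.

The function $c(y,\cdot)$ is non-negative and non-increasing, as one sees by writing $x=\alpha z$ in the infimum. Also $c(y,0)=(f(y)-f(0))/\mathcal I(0)$. Let $0\le z_0\le\dots\le z_n<r$ with $z_{n-1}\le y$, and put $\Delta w_k=w(z_k)-w(z_{k-1})$. Monotonicity gives
$$\int_{z_0}^{y\wedge z_n}c(y,z)\,dw(z)\ \le\ \sum_{k=1}^n c(y,z_{k-1})\,\Delta w_k\ \le\ \Gamma_\Pi(y)+c(y,0)\max_k\Delta w_k.\tag{5}$$

In the linear model, $F$ is non-decreasing, and Appendix D shows that
$$F(s)\ge s(1-\sqrt s),\qquad F(s)\ge\tfrac13\min(s,\sqrt s).\tag{6}$$

## A Proof of the Lower Bounds (Theorems 1–4)

### A.1 The common argument

Let $\theta\sim Q_r$. Let $\mathcal F_t$ be generated by the first $t$ rounds and the learner's decision for round $t+1$. That decision does not affect the posterior. Denote the posterior density, mean and covariance by $p_t$, $m_t$ and $\Sigma_t$.

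**The norm is nearly known.** The process $M_t=\|m_t\|^2+\operatorname{tr}\Sigma_t=\mathbb E[\|\theta\|^2\mid\mathcal F_t]$ is a martingale, and $\operatorname{Var}\|\theta\|^2=2r^4/d$. By Doob's inequality,
$$\mathbb P\Big(\max_t|M_t-r^2|\ge ar^2\Big)\le\frac2{da^2}.\tag{7}$$

**Information bounds the variance.** Let $\mathcal J_t=\mathbb E[-\nabla^2\log p_t(\theta)\mid\mathcal F_t]$. Below, $p_t$ is either Gaussian, or a Gaussian density times the exponential of a function that is bounded together with its first two derivatives. For a unit vector $e$, integration by parts gives
$$\int\langle e,\theta-m_t\rangle(\partial_e\log p_t)\,p_t=-1,\qquad\int(\partial_e\log p_t)^2\,p_t=e^\top\mathcal J_te.$$
Thus $(e^\top\Sigma_te)(e^\top\mathcal J_te)\ge1$ by Cauchy–Schwarz. For every orthonormal family $e_1,\dots,e_k$, it follows that
$$\sum_{j=1}^ke_j^\top\Sigma_te_j\ \ge\ \frac{k^2}{\sum_{j=1}^ke_j^\top\mathcal J_te_j}.\tag{8}$$
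This holds for all families simultaneously, so the family may depend on the future.

**A subspace chosen in hindsight.** Fix an integer $B$ and let $L=\lceil T/B\rceil$. Let $\mathcal H$ be the span of the vectors $m_{jL}$ with $0\le jL<T$, of which there are at most $B$. For an ETC strategy, add $\hat a$ to the span. Let $P$ be the orthogonal projection onto $\mathcal H^\perp$, and set
$$u_t=\|PA_t\|^2,\qquad\delta_t=\|m_t-m_{L\lfloor t/L\rfloor}\|,\qquad\hat x_t=\langle A_t,m_{t-1}\rangle.$$
We have $\|Pm_t\|\le\delta_t$. Splitting the inner product along $\mathcal H$ and $\mathcal H^\perp$ gives
$$|\hat x_t|\le\sqrt{1-u_t}\,\|m_{t-1}\|+\sqrt{u_t}\,\delta_{t-1}.\tag{9}$$
The increments of $(m_t)$ are orthogonal, and their expected squared norms sum to at most $\mathbb E\operatorname{tr}\Sigma_0$. Each increment contributes to at most $L-1\le T/B$ of the $\delta_t$. Hence
$$\sum_{t<T}\mathbb E\,\delta_t^2\le\frac TB\,\mathbb E\operatorname{tr}\Sigma_0.\tag{10}$$

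### A.2 General links: statement (L) in Theorems 1 and 3

Let $\rho=r+\delta$. Multiply $\eta'$ by a smooth, compactly supported cutoff with values in $[0,1]$ and equal to $1$ on $[-\rho,\rho]$, keeping $\eta(0)$ fixed. This changes nothing when $\|\theta\|\le\rho$. Now $\eta,\eta',\eta'',\sigma^2$ are bounded, and $f,\mathcal I$ are bounded and Lipschitz. Moreover $f$ is non-decreasing, and $f'\ge c_0>0$ on $[-\rho,\rho]$.

The shell $\{|\|\theta\|-r|\le\delta\}$ has $Q_r$-probability tending to one, and $d^{-2}R_\theta$ is bounded. It therefore suffices to bound the Bayes regret in the modified model. Put $x_t=\langle A_t,\theta\rangle$, so that $\hat x_t=\mathbb E[x_t\mid\mathcal F_{t-1}]$.

**Step 1: most $x_t$ are predictable.** Let $C_t=\operatorname{Cov}(x_t,f(x_t)\mid\mathcal F_{t-1})$. Since $Y_t$ is $\mathcal F_t$-measurable,
$$C_t=\operatorname{Cov}(x_t,Y_t\mid\mathcal F_{t-1})=\operatorname{Cov}\big(\langle A_t,m_t-m_{t-1}\rangle,Y_t\mid\mathcal F_{t-1}\big).$$
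The conditional variance of $Y_t$ is bounded, so $C_t^2\le C\,\mathbb E[\|m_t-m_{t-1}\|^2\mid\mathcal F_{t-1}]$. Hence $\sum_t\mathbb EC_t^2\le C$ and $\sum_t\mathbb EC_t\le C\sqrt T$.

Let $\bar x_t$ be $x_t$ clipped to $[-\rho,\rho]$. With $x'_t$ a conditionally independent copy of $x_t$,
$$C_t=\tfrac12\mathbb E\big[(x_t-x_t')(f(x_t)-f(x'_t))\mid\mathcal F_{t-1}\big]\ge c_0\operatorname{Var}(\bar x_t\mid\mathcal F_{t-1}).$$
Since $|x_t-\bar x_t|\le(\|\theta\|-\rho)_+$, we obtain
$$\sum_t\mathbb E|x_t-\hat x_t|\le CT^{3/4}+2T\,\mathbb E(\|\theta\|-\rho)_+=o(d^2).\tag{11}$$

**Step 2: the posterior information.** Differentiating the log-posterior twice gives
$$-\nabla^2\log p_t(\theta)=\frac d{r^2}I_d+\sum_{j\le t}\mathcal I(x_j)A_jA_j^\top-N_t,\qquad N_t=\sum_{j\le t}\eta''(x_j)\big(Y_j-f(x_j)\big)A_jA_j^\top.$$
Given $\theta$, the process $N_t$ is a martingale, so $\mathbb E\max_t\|N_t\|_F^2\le CT$. Define
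$$Z=\sum_{j\le T}|\mathcal I(x_j)-\mathcal I(\hat x_j)|+\sqrt d\,\max_t\|N_t\|_F.$$
By (11), $\mathbb EZ=o(d^2)$. Doob's inequality then gives $\max_t\mathbb E[Z\mid\mathcal F_t]=o_P(d^2)$.

The nuclear norm is convex and at most $\sqrt d\,\|\cdot\|_F$. Hence the matrix
$$\mathcal J_t-\frac d{r^2}I_d-\sum_{j\le t}\mathcal I(\hat x_j)A_jA_j^\top$$
has nuclear norm at most $\mathbb E[Z\mid\mathcal F_t]$. Take $B=\lceil\sqrt d\rceil$, and set
$$W_t=\frac1{r^2}+\frac1{d^2}\sum_{j\le t}u_j\,\mathcal I(\hat x_j),\qquad\zeta_t=\sqrt{r^2-1/W_t},$$
so that $w(\zeta_t)=W_t$. We have shown that $\operatorname{tr}(P\mathcal J_t)\le d^2\big(W_t+o_P(1)\big)$, uniformly in $t$.

Apply (8) to a basis of $\mathcal H^\perp$, whose dimension is $d-o(d)$. As $W_t\ge1/r^2$, this gives $\operatorname{tr}\Sigma_t\ge1/W_t-o_P(1)$ uniformly in $t$. Together with (7), it yields
$$\max_{t\le T}\big(\|m_t\|-\zeta_t\big)_+=o_P(1).\tag{12}$$

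**Step 3: accounting.** Let $\tilde x_t$ be the point closest to $\hat x_t$ in $\{x:|x|\le\zeta_{t-1}\sqrt{1-u_t}\}$. By (9), (10) and (12),
$$\sum_t|\hat x_t-\tilde x_t|=o_P(d^2).\tag{13}$$

For an ETC strategy, set instead $\tilde x_t=0$ for $t\le\tau$. Then (13) still holds. Indeed, the $V_j$ are independent of $\theta$, so that
$$\mathbb E\big[|\hat x_t|\mathbf 1\{t\le\tau\}\big]\le\mathbb E|\langle V_{\lceil t/2\rceil},\theta\rangle|\le r/\sqrt d.$$
For $t>\tau$ we have $u_t=0$, because $\hat a\in\mathcal H$.

Let $y=\zeta_T<r$. For either class, (4) gives $f(y)-f(\tilde x_t)\ge c(y,\zeta_{t-1})\,u_t\,\mathcal I(\tilde x_t)$. The prices are bounded, so (13) allows us to replace $\tilde x_t$ by $\hat x_t$ on both sides. Summing and using (5),
$$\frac1{d^2}\sum_t\big(f(r)-f(\hat x_t)\big)\ge S\big(f(r)-f(y)\big)+\sum_tc(y,\zeta_{t-1})(W_t-W_{t-1})-o_P(1)\ge\Phi(r,S)-o_P(1).$$
The left side is bounded, so the inequality passes to expectations with an $o(1)$ error. Finally, (11) and $\mathbb Ef(\|\theta\|)\to f(r)$ show that the Bayes regret is at least $d^2(\Phi(r,S)-o(1))$. ∎

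### A.3 The linear model: lower bounds in Theorems 2 and 4

Let $h=r^2/d^2$, $s=hT$ and $\varepsilon=d^{-1/5}$. We may assume that $d$ is large, since otherwise the claims are vacuous for large $C$. The posterior is Gaussian, with $\mathcal J_t=\Sigma_t^{-1}$. Put
$$D_t=\operatorname{tr}\Sigma_t-\|\Sigma_t\|_{\rm op},\qquad b_t^2=\|m_t\|^2+D_t=M_t-\|\Sigma_t\|_{\rm op}.$$
The Gaussian Poincaré inequality gives $\operatorname{Var}(\|\theta\|\mid\mathcal F_t)\le\|\Sigma_t\|_{\rm op}$. Hence $\mathbb E[\|\theta\|\mid\mathcal F_t]\ge b_t$. Since $\|\Sigma_t\|_{\rm op}\le r^2/d$, (7) shows that the event
$$\mathcal G=\{|b_t^2-r^2|\le2\varepsilon^2r^2\text{ for all }t\}$$
has probability at least $1-2\varepsilon$.

For $p,u\in[0,1]$, let $\ell(p,u)=1-\sqrt{(1-p)(1-u)}$. This function increases in $p$ and satisfies $\ell(p,u)\ge(p+u)/2$. For $a\in[0,1]$ we have $\sqrt{1-(1-a)p}-\sqrt{1-p}\le p\sqrt a$, and therefore
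$$\ell\big((1-a)p,u\big)\ge(1-2\sqrt a)\,\ell(p,u).\tag{14}$$

**General strategies.** Let $W_0=1+\varepsilon F(s)$. For the analysis, include in $\mathcal F_0$ an extra Gaussian observation of $\theta$, with precision chosen so that $\Sigma_0=r^2I_d/(dW_0)$. Take $B=\lceil\varepsilon^{-3}\rceil$ and $W_t=W_0+h\sum_{j\le t}u_j$.

Apply (8) to $k=d-B-1$ orthonormal vectors of $\mathcal H^\perp$ that are orthogonal to a top eigenvector of $\Sigma_t$. This gives
$$D_t\ge\frac{k^2}{kdW_0/r^2+\sum_{j\le t}u_j}\ge(1-C\varepsilon^2)\frac{r^2}{W_t}.$$

The conditional regret of round $t$ is $\varrho_t=\mathbb E[\|\theta\|\mid\mathcal F_{t-1}]-\hat x_t\ge0$. By (9),
$$\varrho_t\ge b_{t-1}\,\ell\big(D_{t-1}/b_{t-1}^2,\,u_t\big)-\sqrt{u_t}\,\delta_{t-1}.$$
Use (14) and $\sqrt u\,\delta\le\varepsilon ru/2+\delta^2/(2\varepsilon r)$. On $\mathcal G$ we get
$$\varrho_t\ge(1-C\varepsilon)\,r\,\ell(1/W_{t-1},u_t)-\frac{\delta_{t-1}^2}{2\varepsilon r}.$$

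Now apply (4) and (5) with radius $1$, levels $\zeta_t=\sqrt{1-1/W_t}$ and $y=\zeta_T$. As $c\le1$,
$$h\sum_t\ell(1/W_{t-1},u_t)\ge s(1-y)+\int_{\zeta_0}^yc(y,z)\,dw(z)\ge F(s)-(W_0-1)=(1-\varepsilon)F(s).$$
By (10), and since $s\le3F(s)+9F(s)^2$ by (6),
$$\sum_t\frac{\mathbb E\,\delta_{t-1}^2}{2\varepsilon r}\le\frac{d^2}r\cdot\frac{\varepsilon^2s}{2(1+\varepsilon F(s))}\le C\varepsilon\,\frac{d^2}rF(s).$$
Using $\varrho_t\ge0$ outside $\mathcal G$, we conclude that $\sum_t\mathbb E\varrho_t\ge(1-C\varepsilon)(d^2/r)F(s)$.

**ETC strategies.** No extra observation is needed. The mean rewards of the exploration phase cancel in pairs. Conditioning on $\mathcal F_\tau$, the Bayes regret is at least
$$\mathbb E\big[\tau b_\tau+(T-\tau)(b_\tau-\|m_\tau\|)\big],$$
and the integrand is non-negative. Inequality (8) with $k=d-1$ gives $D_\tau\ge(1-1/d)^2r^2/(1+h\tau)$. Let $y^2=h\tau/(1+h\tau)$. On $\mathcal G$, by (14), the integrand is at least
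$$(1-C\varepsilon)\,r\big[\tau+(T-\tau)(1-y)\big]=(1-C\varepsilon)\frac{d^2}r\Big[s(1-y)+\frac{y^3}{1-y^2}\Big].$$
The last bracket is at least $F_{\rm ETC}(s)$. ∎

## B Proof of the Upper Bounds in Theorems 1 and 3, and of Proposition 2

**One stage.** Let $v$ be a unit vector or $0$, and let $d'$ be the dimension of $v^\perp$. Fix $\alpha\in(-1,1)$ and put $\beta=\sqrt{1-\alpha^2}$. A *stage* draws $U_1,\dots,U_n$ independently and uniformly on the unit sphere of $v^\perp$, and plays $\alpha v\pm\beta U_j$. With $H_j$ the half-difference of the two rewards, it outputs
$$G=\frac{d'}n\sum_{j=1}^nH_jU_j\in v^\perp.$$
Write $x=\alpha\langle v,\theta\rangle$, and let $\theta_\perp$ be the projection of $\theta$ onto $v^\perp$.

**Lemma 1.** *Uniformly over $v$ and bounded $\theta$, the mean reward per round of a stage is $f(x)+O(d^{-1/2})$, and*
$$\|\mathbb EG-\beta f'(x)\theta_\perp\|\le Cd^{-1/2},\qquad\operatorname{Cov}(G)\preceq\frac{Cd}nI_d.$$
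*If $2n/d^2\to s>0$, then $\|G-\mathbb EG\|^2-\sigma^2(x)/s\to0$ in $L^2$.*

*Proof.* Let $\xi=\langle U_1,\theta\rangle$. Then $\mathbb E\xi^2\le C/d$ and $\mathbb E\xi^4\le C/d^2$, which gives the claim about rewards. Taylor's formula gives
$$\mathbb E[H_1\mid U_1]=\beta f'(x)\xi+O(\xi^2),\qquad\mathbb E[H_1^2\mid U_1]=\sigma^2(x)/2+O(|\xi|).$$
We have $d'\,\mathbb E[\xi U_1]=\theta_\perp$. For unit $e$, we also have $\mathbb E\langle U_1,e\rangle^2\le1/d'$, and hence $d'\,\mathbb E[|\langle U_1,e\rangle|\,\xi^2]\le Cd^{-1/2}$. The bounds on the mean and covariance follow. Next,
$$\mathbb E\|G-\mathbb EG\|^2=\frac{d'^2\,\mathbb EH_1^2-\|\mathbb EG\|^2}n=\frac{\sigma^2(x)}s+o(1).$$
Since $G$ is an average of i.i.d. vectors and $\mathbb EH_1^4\le C$,
$$\operatorname{Var}\|G-\mathbb EG\|^2\le2\|\operatorname{Cov}G\|_F^2+Cd^4/n^3\to0.\qquad∎$$

**Plans.** A *plan* $\mathcal P$ is a finite list of triples $(s_k,\alpha_k,\gamma_k)$ with $s_k,\gamma_k>0$, $|\alpha_k|<1$ and $\alpha_1=0$. Start from $X_0=v_0=0$. Stage $k$ uses $v_{k-1}$, $\alpha_k$ and $n=\lceil s_kd^2/2\rceil$. It then sets $X_k=X_{k-1}+\gamma_kG_k$ and $v_k=X_k/\|X_k\|$. After the last stage, the plan plays its final $v_k$. Play stops at the horizon.

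Suppose $\|\theta_d\|\to r\ge0$. Note that $G_k\perp X_{k-1}$. By Lemma 1 and induction, $\langle X_k,\theta\rangle\to a_k$ and $\|X_k\|^2\to b_k$ in probability, where $a_0=b_0=0$ and
$$a_k=a_{k-1}+\gamma_k\beta_kf'(x_k)D_{k-1},\qquad b_k=b_{k-1}+\gamma_k^2\Big(\beta_k^2f'(x_k)^2D_{k-1}+\frac{\sigma^2(x_k)}{s_k}\Big).$$
Here $z_0=0$, $z_k=a_k/\sqrt{b_k}$, $D_k=r^2-z_k^2$, $x_k=\alpha_kz_{k-1}$ and $\beta_k=\sqrt{1-\alpha_k^2}$.

The expected total reward divided by $d^2$ therefore has a limit $J(\mathcal P,r)$. It is the integral over $[0,S]$ of a step function, equal to $f(x_k)$ on successive intervals of length $s_k$, and to $f$ of the final $z_k$ afterwards. The limit is continuous in $r$ and in the entries of $\mathcal P$.

**Plans attain the formula.** Fix $r>0$ and choose
$$\gamma_k=\frac{\beta_kf'(x_k)D_{k-1}}{\beta_k^2f'(x_k)^2D_{k-1}+\sigma^2(x_k)/s_k}.$$
The increments of $a_k$ and $b_k$ then agree, so $a_k=b_k=z_k^2$. The recursion becomes
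$$w(z_k)=w(z_{k-1})+s_k(1-\alpha_k^2)\,\mathcal I(x_k).\tag{15}$$

Fix $y\in(0,r)$ and a partition $0=z_0<\dots<z_m=y$. Choose $\alpha_k$ nearly attaining $c_{\rm ALL}(y,z_{k-1})$, with $\alpha_1=0$, and define $s_k$ by (15). Since $f(x_k)\le f(y)$, we have
$$J(\mathcal P,r)\ge Sf(y)-\sum_ks_k\big(f(y)-f(x_k)\big),$$
even if the horizon interrupts the plan. By (15), the sum is arbitrarily close to $\sum_kc_{\rm ALL}(y,z_{k-1})\Delta w_k$. By (5), this tends to $\Gamma_{\rm ALL}(y)$ as the partition is refined. The empty plan handles $y=0$. Hence
$$\sup_{\mathcal P}J(\mathcal P,r)\ge Sf(r)-\Phi_{\rm ALL}(r,S).$$
Plans with at most one stage are ETC strategies. Taking $m=1$ gives the same inequality for them with $\Phi_{\rm ETC}$.

**Unknown norm.** Begin with two stages having $v=0$, $\alpha=0$ and $n=\lceil d^{7/4}\rceil$. Call their outputs $G$ and $G'$, and let $\hat r^2=\langle G,G'\rangle_+/f'(0)^2$. By Lemma 1,
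$$\operatorname{Var}\langle G,G'\rangle\le Cd/n+Cd^3/n^2\to0,$$
so $\hat r-\|\theta\|\to0$ in probability. These stages take $o(d^2)$ rounds and are allowed within an ETC exploration phase.

Enumerate the plans with rational entries as $\mathcal P_1,\mathcal P_2,\dots$, keeping only those with at most one stage in the ETC case. Let $\pi^{(j)}$ compute $\hat r$ and then run, with fresh observations, the plan among $\mathcal P_1,\dots,\mathcal P_j$ that maximises $J(\cdot,\hat r)$. Considering subsequences along which $\|\theta_d\|$ converges, we see that for each fixed $j$,
$$\sup_{\|\theta\|\le j}\Big|\frac1{d^2}\mathbb E_\theta^{\pi^{(j)}}\sum_tY_t-\max_{l\le j}J(\mathcal P_l,\|\theta\|)\Big|\to0.$$
Choose $j=j(d)\to\infty$ slowly enough that this still holds. Whenever $\|\theta_d\|\to r$, the normalised reward then has limit inferior at least $\sup_lJ(\mathcal P_l,r)$. By continuity, this is the supremum over all plans of the class, and (U) follows. ∎

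**Proof of Proposition 2.** The function $g$ is positive, continuous and non-decreasing. In Appendix A.2 we have $u_t\mathcal I(\tilde x_t)\le g(\zeta_{t-1})$. So by (13),
$$\int_0^{\zeta_T}\frac{dw}g\le\sum_t\frac{W_t-W_{t-1}}{g(\zeta_{t-1})}\le S+o_P(1).$$
By (12) and $\mathbb E\|m_T\|^2\le r^2$, it follows that $\mathbb E\langle\hat\theta,\theta\rangle\le\mathbb E\|m_T\|\le y(S)+o(1)$ under $Q_r$. The complement of the shell contributes $o(1)$.

Conversely, fix $y<y(S)$ and choose $\alpha_k$ attaining $g(z_{k-1})$ in (15). For a fine partition, $\sum_ks_k<S$ and the plan ends at level $y$. Repeat the selection argument above among plans of total length less than $S$, with the final level in place of $J$. ∎

## C Proof of the Upper Bounds in Theorems 2 and 4

Let $r=\|\theta\|>0$, $s=Tr^2/d^2$ and $\varepsilon=d^{-1/4}\le1/2$. Condition on Step 1. The sequence of precisions $n$ in Step 2 is then deterministic, and $X\sim\mathcal N(n\theta,nI_d)$. Lemma 2 in Appendix E gives
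$$\mathbb E\langle v,\theta\rangle\ge r\sqrt{\frac{nr^2}{nr^2+d+1}}\ge0.\tag{16}$$
Every block, and every round of Step 3, thus has non-negative expected reward. The regret is at most $Tr$, even conditionally on Step 1. If $s\le d^{-1/6}$, then (6) gives $Tr\le R^*(r,T)/(1-d^{-1/12})$, and we are done. Assume from now on that $s>d^{-1/6}$.

**Step 1 of the algorithm.** The variable $K_j+d$ is noncentral chi-square with $d$ degrees of freedom and noncentrality $\lambda_j=n_jr^2$. Inequality (17) in Appendix E shows that
$$|K_j-\lambda_j|\le\varepsilon\lambda_j+\Delta_j$$
with probability at least $1-2n_j/T$. When this holds, there are two consequences.

- If the algorithm stops at stage $j$, then $|K_j-\lambda_j|\le\varepsilon(\lambda_j+K_j)$. Hence $\hat r\le r\le\frac{1+\varepsilon}{1-\varepsilon}\hat r$.
- If $\lambda_j\ge3\Delta_j/\varepsilon$, then the algorithm does stop.

Let $\Lambda=\log(d^2(1+s))$, and let $j_*$ be the first index with $\lambda_j\ge18d^{3/4}\Lambda$. If stage $j_*$ is completed, then $x_{j_*}\le\Lambda$, and so $\lambda_{j_*}\ge3\Delta_{j_*}/\varepsilon$.

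Let $\mathcal E$ be the event that the deviation bound holds at every completed stage $j\le j_*$. Then $\mathbb P(\mathcal E^c)\le4n_{j_*}/T$, so $\mathcal E^c$ contributes at most $4n_{j_*}r$ to the regret. On $\mathcal E$, either Step 1 or the whole game ends within $2n_{j_*}d$ rounds, which cost at most $2n_{j_*}dr$. Since $n_{j_*}\le36d^{3/4}\Lambda/r^2+2$, these two contributions total at most
$$Cd^{-1/4}\Lambda\,\frac{d^2}r+Cdr\le Cd^{-1/12}(\log d)\,R^*(r,T)+Cdr.$$
The last inequality uses (6) and $s>d^{-1/6}$.

**Steps 2 and 3 of the algorithm.** Suppose that $\hat r\le r$. Then (16) gives $\mathbb E\langle v,\theta\rangle\ge(r/\hat r)z$. Take $\alpha=0$ and $u=1$ for flat blocks. In both algorithms, $y-\alpha z=c(y,z)\,u$. The expected regret of a block in Step 2 is therefore at most
$$2d\,\frac r{\hat r}\,(\hat r-\alpha z)=2d\,\frac r{\hat r}\,\big[(\hat r-y)+c(y,z)\,u\big].$$
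Define $w$ and $\Gamma_\Pi$ using the radius $\hat r$. Then $w(z)=\hat r^{-2}+n/(d+1)$, so the block increases $w(z)$ by $2u/(d+1)$.

If Step 3 is entered with $z\ge y$, each of its rounds costs at most $(r/\hat r)(\hat r-y)$. Otherwise Step 3 has fewer than $2d$ rounds. By (5) and $c(y,0)=y\le\hat r$, the regret of Steps 2 and 3 is at most
$$\frac r{\hat r}\Big[T(\hat r-y)+d(d+1)\Gamma_\Pi(y)+2d\hat r\Big]+2dr\le\Big(1+\frac1d\Big)\frac r{\hat r}\,R^*(\hat r,T)+4dr.$$
As $F$ is non-decreasing, $(r/\hat r)R^*(\hat r,T)\le(r/\hat r)^2R^*(r,T)$. On $\mathcal E$ we have $(r/\hat r)^2\le1+C\varepsilon$. Adding the cost of Step 1 completes the proof. ∎

## D Proof of Proposition 1 and Theorem 5

**The linear formulas.** For $z<y$, put $q=\sqrt{y^2-z^2}$. The identity
$$y-\alpha z-\frac{y+q}2(1-\alpha^2)=\frac{y+q}2\Big(\alpha-\frac z{y+q}\Big)^2$$
proves (2). For $z=y$, the price is $\inf_\alpha y/(1+\alpha)=y/2$. With $r=1$, integration by parts gives
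$$\int_0^y\frac{z\sqrt{y^2-z^2}}{(1-z^2)^2}\,dz=-\frac y2+\frac12\int_0^y\frac{dq}{1-y^2+q^2}=-\frac y2+\frac{\arcsin y}{2\sqrt{1-y^2}},$$
and (3) follows.

For both classes, $c(y,z)\ge y/2$, so $\Gamma_\Pi(y)\ge y^3/(2(1-y^2))$. The first bound in (6) follows from $sy-y^3/2\le s^{3/2}$. For the second, $s(1-y)\ge s/2$ when $y\le1/2$. When $y>1/2$,
$$s(1-y)+\Gamma_\Pi(y)\ge s(1-y)+\frac1{24(1-y)}\ge\sqrt{s/6}.$$

**Proof of Proposition 1.** We first show that $(r-y)\Gamma_\Pi(y)\to c(r,r)/(2r)$ as $y\uparrow r$. This is immediate for ETC, so consider ALL.

In the expression defining $c(y,y)$, the ratio $(f(y)-f(\alpha y))/(1-\alpha)$ is $y$ times an average of $f'$. The expression at $y$ divided by the expression at $r$ therefore tends to $1$, uniformly in $\alpha$. Thus $c(y,y)\to c(r,r)>0$. The bound $\Gamma_\Pi(y)\ge c(y,y)(w(y)-w(0))$ now gives the limit inferior.

For the limit superior, fix $z_0<r$. We have $c(y,z)\le c(r,z_0)$ for $z\ge z_0$, so the limit superior is at most $c(r,z_0)/(2r)$. As an infimum of continuous functions, $c(r,\cdot)$ is upper semicontinuous. Letting $z_0\uparrow r$ proves the claim.

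Taking $r-y$ of order $S^{-1/2}$ shows that $\Phi(r,S)=O(\sqrt S)$. Near-minimisers in (1) therefore tend to $r$. Near $r$ the objective is
$$(1+o(1))\Big[Sf'(r)(r-y)+\frac{c(r,r)}{2r(r-y)}\Big],$$
and the minimum of the bracket is $\sqrt{2Sf'(r)c(r,r)/r}$. ∎

**Proof of Theorem 5.** Define $\kappa_\Pi=\sup_{s>0}F_\Pi(s)/\sqrt s$. Theorems 2 and 4 bound the regret on the unit ball by $(\kappa_\Pi+o(1))\,d\sqrt T+Cd$.

Conversely, fix $s$ and let $r=d\sqrt{s/T}$, which tends to $0$. The Bayes regret under $Q_r$ is at least $(1-o(1))\,d\sqrt T\,F_\Pi(s)/\sqrt s$. Parameters with $\|\theta\|>1$ contribute at most $2T\,\mathbb E\|\theta\|^2=2sd^2=o(d\sqrt T)$. Taking the supremum over $s$ gives the matching lower bound.

It remains to evaluate $\kappa_\Pi$. Take $r=1$ and let $\chi(y)=(1-y)\Gamma_\Pi(y)$. Given $s$, choose $y$ with $s(1-y)=\Gamma_\Pi(y)$. Then $F_\Pi(s)\le2\sqrt{s\chi(y)}$, so $\kappa_\Pi\le2\sqrt{\sup\chi}$.

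For ETC, $\chi(y)=y^3/(1+y)\le1/2$. Proposition 1 then shows that $\kappa_{\rm ETC}=\sqrt2$.

For ALL, $\chi(0)=0$, $\chi(1-)=1/4$ and $\chi(0.967)>0.29$. So $\chi$ has an interior maximiser $y_*$. At this point,
$$s_*:=\Gamma'(y_*)=\frac{\Gamma(y_*)}{1-y_*}.$$
The power series of (3) has non-negative coefficients, so $\Gamma$ is convex. Hence $y_*$ minimises $s_*(1-y)+\Gamma(y)$, and $F_{\rm ALL}(s_*)=2\sqrt{s_*\chi(y_*)}$. This proves that $\kappa_{\rm ALL}=2\sqrt{\chi(y_*)}$, which is the stated expression. Numerically, $y_*\approx0.9673$, $s_*\approx280$ and $\kappa_{\rm ALL}\approx1.0935$. ∎

## E Gaussian Inequalities

We use the following bound of Birgé (2001, Lemma 8.1). If $Z$ is chi-square with $d$ degrees of freedom and noncentrality $\lambda$, then for $x>0$,
$$\mathbb P\Big(|Z-d-\lambda|\ge2\sqrt{(d+2\lambda)x}+2x\Big)\le2e^{-x}.\tag{17}$$
For $0<\varepsilon\le1$, the threshold is at most $\varepsilon\lambda+2\sqrt{dx}+4x/\varepsilon$.

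**Lemma 2.** *Let $e$ be a unit vector, $\rho>0$ and $X\sim\mathcal N(\rho e,I_d)$. Then*
$$\mathbb E\,\frac{\langle X,e\rangle}{\|X\|}\ge\frac\rho{\sqrt{\rho^2+d+1}}.$$

*Proof.* The left side equals $\frac d{d\rho}\mathbb E\|X\|$. The variable $\|X\|^2$ is central chi-square with $d+2N$ degrees of freedom, where $N$ is Poisson with mean $\rho^2/2$.

Let $a_m$ be the expected norm of a standard Gaussian vector in $\mathbb R^m$. Its expression through the Gamma function gives $a_{m+2}=a_m(m+1)/m$ and $a_ma_{m+1}=m$. Hence
$$a_{m+2}-a_m=\frac1{a_{m+1}}\ge\frac1{\sqrt{m+1}}.$$
Differentiating the Poisson mixture and applying Jensen's inequality,
$$\frac d{d\rho}\mathbb E\|X\|=\rho\,\mathbb E\big[a_{d+2N+2}-a_{d+2N}\big]\ge\rho\,\mathbb E\,(d+2N+1)^{-1/2}\ge\frac\rho{\sqrt{\rho^2+d+1}}.\qquad∎$$
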